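\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\SL{{\rm SL}}
\def\one{\mathbf 1}
\def\intr{{\rm int}\,}
\def\pos{{\rm pos}}
\def\hgt{{\rm ht}}

\begin{document}
\title{Monotone exponential valuations on lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider translatively exponential and $\SL(n,\Z)$ covariant valuations on lattice polytopes with values in measurable functions, and show that positivity makes them rigid if $n\geq 3$. A simple one that is non-negative on the standard simplex is a multiple of the Laplace transform, which is far from true in the plane. Every monotone one is given by an explicit formula involving three constants and a function of one variable, and this formula describes exactly the asymptotically monotone ones. A characterization of the lattice point generating function follows. No continuity or integrability is assumed. The argument turns a valuation into a measure attached to a random lattice, and applies Ratner's theorem.
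\end{abstract}

\section{Monotone Exponential Valuations}

A {\it lattice polytope} is the convex hull of a non-empty finite subset of $\Z^n$, and $\mathcal P(\Z^n)$ stands for the family of lattice polytopes. A map $Z$ from $\mathcal P(\Z^n)$ into an abelian group is a {\it valuation} if
$$
Z(P\cup Q)+Z(P\cap Q)=Z(P)+Z(Q)
$$
whenever $P\cup Q$ is convex. It is {\it simple} if it vanishes on polytopes of dimension less than $n$. Our valuations take values in the space $\mathcal M(\R^n)$ of real Lebesgue measurable functions, and {\it all equalities and inequalities between such functions are meant almost everywhere}. We call $Z$ {\it monotone} if $P\subset Q$ implies $Z(P)\leq Z(Q)$.

The lattice counterpart of Hadwiger's characterization of the intrinsic volumes is the characterization of the Ehrhart coefficients by Betke, Kneser \cite{BeK85}. Tensor valued versions are due to Ludwig, Silverstein \cite{LuS17}, and Jochemko, Sanyal \cite{JoS18} studied positivity and monotonicity for translation invariant valuations. Among function valued valuations, the two basic examples are the (positive) Laplace transform and the lattice point generating function
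$$
\mathcal L(P)(x)=\int_Pe^{\langle x,y\rangle}\,dy\quad\mbox{and}\quad
\mathcal G(P)(x)=\sum_{y\in P\cap\Z^n}e^{\langle x,y\rangle}
$$
(see Barvinok \cite{Bar08}). On convex bodies, the first one is determined by its symmetries.

\begin{theo}[Li, Ma \cite{LiM17}]
Let $Z$ be a continuous valuation on compact convex sets in $\R^n$ with values in continuous functions on $\R^n$. If $Z(\Phi K+v)(x)=|\det\Phi|\,e^{\langle x,v\rangle}Z(K)(\Phi^Tx)$ for all $\Phi\in{\rm GL}(n,\R)$ and $v\in\R^n$, then $Z$ is a multiple of $\mathcal L$.
\end{theo}

We look for a lattice version of this theorem. For brevity, a valuation $Z:\mathcal P(\Z^n)\to\mathcal M(\R^n)$ is called {\it exponential} if
\begin{align}
\label{trans}
Z(P+v)(x)&=e^{\langle x,v\rangle}Z(P)(x)&&\mbox{for $v\in\Z^n$;}\\
\label{cov}
Z(\Phi P)(x)&=Z(P)(\Phi^Tx)&&\mbox{for $\Phi\in\SL(n,\Z)$.}
\end{align}
For $n=2$, and with ${\rm GL}(2,\Z)$ in \eqref{cov}, these valuations were classified by B\"or\"oczky, Domokos, Freyer, Haberl, Harcos, Li \cite{BDFHHL}. They found that even the simple ones depend on an arbitrary function of two variables. Planar valuations with values in formal power series were classified by Freyer, Ludwig, Rubey \cite{FLR} and B\"or\"oczky, Domokos, Freyer, Haberl, Li \cite{BDFHL}.

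Our aim is to show that from dimension three on, a sign condition restores rigidity. We write $o$ for the origin, $e_1,\ldots,e_n$ for the standard basis, $[\,\cdot\,]$ for the convex hull, and $T=[o,e_1,\ldots,e_n]$. We start with simple valuations.

\begin{theo}
\label{simple}
Simple exponential valuations $Z$ with $Z(T)\geq0$ are described as follows.
\begin{description}
\item{(i)} If $n\geq3$, then they are exactly the valuations $c\mathcal L$ for constants $c\geq 0$.
\item{(ii)} If $n=2$, then the non-zero ${\rm GL}(2,\Z)$ covariant ones, up to a positive constant factor, correspond bijectively to the measurable functions $\omega:(0,\infty)^2\to[0,1]$ with $\omega(s,t)+\omega(t,s)=1$, via
$$
\omega=Z([o,e_1,e_1+e_2])\big/Z([0,1]^2).
$$
\end{description}
\end{theo}

The general case needs further examples. Two of them are
$$
\mathcal E_+(P)(x)=\max_{y\in P}e^{\langle x,y\rangle}\quad\mbox{and}\quad
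\mathcal E_-(P)(x)=\min_{y\in P}e^{\langle x,y\rangle}.
$$
A {\it cone} always means the positive hull of finitely many lattice vectors, and $\{o\}$ is allowed. For a vertex $v$ of $P$, let $C_vP=\pos(P-v)$. We call $x\in\R^n$ {\it generic} if $\langle x,u\rangle\neq0$ for all $u\in\Z^n\backslash\{o\}$, and a cone $C$ is {\it $x$-negative} if $\langle x,y\rangle<0$ for $y\in C\backslash\{o\}$. Let $x$ be generic. Modulo indicator functions of cones containing a line, the indicator function $\one_C$ of any cone is congruent to a unique function $\one_C^x$ in the span of the indicator functions of $x$-negative cones (cf. Lemma~\ref{flip}).

A Borel function $\varphi:(0,\infty)\to[0,\infty)$ is called {\it admissible} if
$$
\int_0^\infty\min\{\varphi(s),1\}\,s^{n-1}\,ds<\infty.
$$
For such a function, Section~\ref{secExamples} shows that
$$
\mathcal S_\varphi(P)(x)=\sum_{v\ {\rm vertex\ of}\ P}e^{\langle x,v\rangle}
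\sum_{u\in\Z^n\ {\rm primitive}}\one^x_{C_vP}(u)\,\varphi(|\langle x,u\rangle|)
$$
is an exponential valuation. For example, $\mathcal G=\mathcal E_++\mathcal S_\varphi$ for $\varphi(s)=1/(e^s-1)$. Finally, we say that $Z$ is {\it asymptotically monotone} if
\begin{equation}
\label{asymp}
\liminf_{k\to\infty}\frac{Z(kQ)-Z(kP)}{\mathcal E_+(kQ)}\geq0
\mbox{ \ for all lattice polytopes $P\subset Q$.}
\end{equation}
Every monotone valuation has this property. Our main result is the following.

\begin{theo}
\label{main}
Let $n\geq3$. An exponential valuation $Z:\mathcal P(\Z^n)\to\mathcal M(\R^n)$ is asymptotically monotone if and only if
\begin{equation}
\label{formula}
Z=a\,\mathcal E_+-b\,\mathcal E_-+c\,\mathcal L+\mathcal S_\varphi
\end{equation}
for constants $a,b,c\geq0$ and an admissible $\varphi$, and these data are unique. In particular, every monotone exponential valuation is of the form \eqref{formula}.
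\end{theo}
\noindent{\bf Remark.} We do not determine which data give valuations that are monotone, rather than asymptotically monotone. However, every valuation \eqref{formula} is an almost everywhere limit of differences of monotone exponential valuations (cf. Proposition~\ref{Gq}), so the functional parameter is really needed.

\begin{coro}
\label{characterizations}
Let $n\geq3$, and let $Z,Z'$ be monotone exponential valuations.
\begin{description}
\item{(i)} If $Z$ and $Z'$ agree on $\{o\}$ and $[o,e_1]$, then $Z-Z'$ is a multiple of $\mathcal L$.
\item{(ii)} $Z(\{o\})=1$ and $Z([o,e_1])(x)=1+e^{x_1}$ if and only if $Z=\mathcal G+c\mathcal L$ for some $c\geq0$.
\item{(iii)} $Z(2P)(x)=2^nZ(P)(2x)$ for all $P$ if and only if $Z=c\mathcal L$ for some $c\geq 0$.
\end{description}
\end{coro}

Thus $\mathcal G$ is the smallest monotone exponential valuation taking the expected values on a point and on a primitive segment.

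The paper is organized as follows. Section~\ref{secCones} extends exponential valuations to cones. Section~\ref{secLattices} passes to the space of lattices, where a continuous group of symmetries becomes available, and Section~\ref{secExamples} discusses examples. The rigidity of equivariant measures is established in Section~\ref{secMeasures}. Theorem~\ref{main} and Corollary~\ref{characterizations} are proved in Section~\ref{secMain}, and Theorem~\ref{simple} in Section~\ref{secSimple}. Except in the proof of Theorem~\ref{simple} (ii), we assume that $n\geq3$.

\section{Extension of exponential valuations to cones}
\label{secCones}

The first two lemmas use standard arguments going back to Brion \cite{Bri88}, Lawrence \cite{Law91} and Pukhlikov, Khovanskii \cite{PuK92}; see also \cite{Bar08,FLR}, and Pukhlikov \cite{Puk26} for general valuations satisfying \eqref{trans}.

Fix a generic $x$. Let $\mathcal C$ be the real span of the indicator functions of cones. Let $\mathcal C_0$ and $\mathcal C_x$ be the subspaces spanned by the cones containing a line and by the $x$-negative cones, respectively. For $u\in\Z^n\backslash\{o\}$, put $(\nabla_uf)(y)=f(y)-f(y-u)$. A {\it difference operator} is a product $\nabla=\nabla_{u_1}\cdots\nabla_{u_k}$, and we set $\nabla(x)=\prod_i(1-e^{\langle x,u_i\rangle})\neq0$. Each element of $\mathcal C_0$ is annihilated by some difference operator.

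\begin{lemma}
\label{flip}
$\mathcal C=\mathcal C_0\oplus\mathcal C_x$.
\end{lemma}
\proof By triangulation, $\mathcal C$ is spanned by the cones with linearly independent generators $u_i$. On the span of the $u_i$, with coordinates $\lambda_i$, the indicator function of such a cone is $\prod_i\one_{\{\lambda_i\geq0\}}$. Whenever $\langle x,u_i\rangle>0$, replace the $i$th factor by $\one_{\{\lambda_i\geq0\}}-1=\one_{\{\lambda_i=0\}}-\one_{\{\lambda_i\leq0\}}$. The product changes by an element of $\mathcal C_0$, and lands in $\mathcal C_x$.

Each $\nabla_u$ acts injectively on the space of functions on whose support $\langle x,\cdot\rangle$ is bounded from above. Hence $\mathcal C_0\cap\mathcal C_x=\{0\}$.
\endproof

According to McMullen \cite{McM09}, any real valuation on $\mathcal P(\Z^n)$ extends to a linear functional on the span $\mathcal A$ of the indicator functions of lattice polytopes. We write $\sigma(C)$ for $\sigma(\one_C)$.

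\begin{lemma}
\label{Brion}
The formula
\begin{equation}
\label{vertexsum}
z(P)=\sum_{v\ {\rm vertex\ of}\ P}e^{\langle x,v\rangle}\sigma(C_vP)
\end{equation}
gives a bijection between linear functionals $\sigma$ on $\mathcal C$ vanishing on $\mathcal C_0$, and real valuations $z$ with $z(P+v)=e^{\langle x,v\rangle}z(P)$ for $v\in\Z^n$. If $v$ maximizes $\langle x,\cdot\rangle$ on $P$, then
\begin{equation}
\label{limit}
\sigma(C_vP)=\lim_{k\to\infty}e^{-k\langle x,v\rangle}z(kP).
\end{equation}
\end{lemma}
\proof Given $\sigma$, the sum in \eqref{vertexsum} equals $\sum_{v\in\Z^n}e^{\langle x,v\rangle}\sigma(f_v)$ where $f_v(y)=\lim_{\varepsilon\to0^+}\one_P(v+\varepsilon y)$, because $f_v\in\mathcal C_0$ unless $v$ is a vertex. This is linear in $\one_P$, so $z$ is a valuation of the required type. Applying \eqref{vertexsum} to $kP$ yields \eqref{limit}. Every $x$-negative cone occurs in \eqref{limit}, and hence $z$ determines $\sigma$ by Lemma~\ref{flip}.

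Given $z$, we have $z(\nabla f)=\nabla(x)z(f)$ for $f\in\mathcal A$. Since difference operators commute, $z(f)=z(\nabla f)/\nabla(x)$ is a well-defined linear extension of $z$ to all functions $f$ such that $\nabla f\in\mathcal A$ for some $\nabla$. It obeys the same translation rule. Its domain contains $\mathcal C$: if $C$ has independent generators $u_i$, then $\nabla_{u_1}\cdots\nabla_{u_k}\one_C$ is the indicator function of a half-open lattice parallelepiped. The restriction $\sigma$ of $z$ to $\mathcal C$ vanishes on $\mathcal C_0$. The Brianchon--Gram relation expresses $\one_P$ as the alternating sum of the tangent cones at the non-empty faces of $P$. These contain a line except at the vertices, which proves \eqref{vertexsum}.
\endproof

Let $Z$ be an exponential valuation, and choose Borel representatives of its values. Only countably many identities are involved, so they all hold on an $\SL(n,\Z)$ invariant Borel set $X$ of generic points whose complement has measure zero. For $x\in X$, let $\sigma_x$ be the functional corresponding to $P\mapsto Z(P)(x)$. Its values on $x$-negative cones determine $Z$. By \eqref{limit}, they are Borel functions of $x$, and satisfy
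\begin{equation}
\label{conecov}
\sigma_x(\Phi C)=\sigma_{\Phi^Tx}(C)\mbox{ \ for $\Phi\in\SL(n,\Z)$.}
\end{equation}

\begin{lemma}
\label{conemonotone}
$Z$ is asymptotically monotone if and only if for almost all $x$,
\begin{equation}
\label{mono}
\sigma_x(C)\leq\sigma_x(D)\mbox{ and }\sigma_x(D)\geq0
\mbox{ \ for all $x$-negative cones $C\subset D\neq\{o\}$.}
\end{equation}
\end{lemma}
\proof Let $v$ maximize $\langle x,\cdot\rangle$ on $Q$. By \eqref{limit}, the quotient in \eqref{asymp} tends to $\sigma_x(C_vQ)-\sigma_x(C_vP)$ if $v\in P$, and to $\sigma_x(C_vQ)$ otherwise; in the second case $C_vQ\neq\{o\}$. All inequalities in \eqref{mono} arise this way. Indeed, let $Q$ be the convex hull of $o$ and of the generators of $C$ and $D$, and let $P$ be either the convex hull of $o$ and the generators of $C$, or a non-zero generator of $D$.
\endproof

\section{Action of affine maps on the space of lattices}
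\label{secLattices}

Let $m=n-1\geq2$. We write $B$ for the closed unit ball of $\R^m$, and $|K|$ for the Lebesgue measure of a set $K$. Let $\Omega=\SL(n,\R)/\SL(n,\Z)$ be the space of lattices $\Lambda=g\Z^n$, with its invariant probability measure $d\Lambda$. The group $H=\{g\in\SL(n,\R):g^Te_n=e_n\}$ acts on $\R^m\cong\R^m\times\{1\}$ as the group of affine maps of determinant one. Let $H_0=\SL(m,\R)\subset H$ be the stabilizer of the origin of $\R^m$, and let $\theta_p\in H$ be the translation by $-p$.

The map $g\mapsto x_g=-g^Te_n$ identifies $H\backslash\SL(n,\R)$ with $\R^n\backslash\{o\}$. Therefore $H$ invariant subsets of $\Omega$ correspond to $\SL(n,\Z)$ invariant subsets of $\R^n\backslash\{o\}$, and null sets correspond to null sets. In particular,
$$
\Omega_X=\{g\Z^n:x_g\in X\}
$$
is an $H$ invariant Borel set of full measure, and any $H$ invariant null set can be removed from it by shrinking $X$. As $\langle x_g,u\rangle=-\langle e_n,gu\rangle$, we have $\Lambda\cap e_n^\perp=\{o\}$ for $\Lambda\in\Omega_X$.

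We call $p\in\R^m$ a {\it $\Lambda$-point} if $s\cdot(p,1)$ is a primitive vector of $\Lambda$ for some $s>0$, and then write $s=\hgt_\Lambda(p)$. The $\Lambda$-points form a countable dense set. Those of bounded height describe the local statistics of Farey fractions (see Marklof \cite{Mar13}). A {\it $\Lambda$-polytope} is the convex hull of a non-empty finite set of $\Lambda$-points. A hyperplane spanned by $\Lambda$-points is a {\it $\Lambda$-hyperplane}. These hyperplanes are dense, and they cut $\Lambda$-polytopes into $\Lambda$-polytopes. For $\Lambda=g\Z^n$, the map
\begin{equation}
\label{dictionary}
K\mapsto C=g^{-1}\pos(K\times\{1\})
\end{equation}
is a bijection from $\Lambda$-polytopes to $x_g$-negative cones $C\neq\{o\}$. The $\Lambda$-points $p\in K$ correspond to the primitive vectors $u\in C$, and
$$
\hgt_\Lambda(p)=|\langle x_g,u\rangle|\quad\mbox{and}\quad\int_Ce^{\langle x_g,y\rangle}\,dy=m!\,|K|.
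$$

We need the following classical results.
\begin{description}
\item{\bf Moore} \cite[Theorem~2.2.6]{Zim84}. Every closed non-compact subgroup of $\SL(n,\R)$ acts ergodically on $\Omega$.
\item{\bf Howe, Moore} \cite[Theorem~2.2.20]{Zim84}. If a unitary representation of $H_0$ has no non-zero invariant vector, then its matrix coefficients vanish at infinity.
\item{\bf Ratner} \cite{Rat91}. Any ergodic $H_0$ invariant probability measure on $\Omega$ is the $S$ invariant probability measure on a closed orbit of a closed connected subgroup $S\subset\SL(n,\R)$ containing $H_0$.
\item{\bf Siegel, Rogers} \cite{Sie45,Rog55}. Let $f$ be a bounded integrable Borel function on $\R^n$ vanishing on $\{y_n\leq0\}$. The sum of $f$ over the primitive vectors of $\Lambda$ has mean $\zeta(n)^{-1}\int f$ and variance $\zeta(n)^{-1}\int f^2$.
\end{description}

\begin{lemma}
\label{convergence}
A Borel function $\varphi:(0,\infty)\to[0,\infty)$ is admissible if and only if for almost all $x$, we have $\sum_{u\in C\ {\rm primitive}}\varphi(|\langle x,u\rangle|)<\infty$ for every $x$-negative cone $C$.
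\end{lemma}
\proof Neither condition changes if $\varphi$ is replaced by $\min\{\varphi,1\}$, so let $\varphi\leq1$. The second condition says that for every ball $K$, the sum of $\varphi(\hgt_\Lambda(p))$ over the $\Lambda$-points $p\in K$ is finite for almost all $\Lambda$. The mean of this sum is $\zeta(n)^{-1}|K|\int\varphi(s)s^{n-1}ds$, so admissibility is sufficient. If the integral diverges, then the partial sums over $\hgt_\Lambda(p)\leq j$ have means tending to infinity and variances not exceeding the means. By Chebyshev's inequality, the sum is infinite almost everywhere.
\endproof

\section{Some examples of monotone exponential valuations}
\label{secExamples}

For an admissible $\varphi$, Lemmas~\ref{flip}, \ref{Brion} and \ref{convergence} show that $\mathcal S_\varphi$ is a valuation with values in $\mathcal M(\R^n)$ satisfying \eqref{trans}. It satisfies \eqref{cov} because $\one^x_{\Phi C}(\Phi u)=\one_C^{\Phi^Tx}(u)$ by Lemma~\ref{flip}. Computing the functionals of $\mathcal E_\pm$ and $\mathcal L$ from \eqref{limit}, we see that \eqref{formula} is equivalent to
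\begin{equation}
\label{coneformula}
\begin{split}
\sigma_x(\{o\})&=a-b,\\
\sigma_x(C)&=a+c\int_Ce^{\langle x,y\rangle}\,dy+\sum_{u\in C\ {\rm primitive}}\varphi(|\langle x,u\rangle|)
\end{split}
\end{equation}
for almost all $x$ and all $x$-negative $C\neq\{o\}$. Hence the valuations \eqref{formula} are asymptotically monotone by Lemma~\ref{conemonotone}.

The valuations $\mathcal E_+$, $-\mathcal E_-$ and $\mathcal L$ are monotone. For real $q>0$, let
$$
\mathcal G_q=\mathcal E_++\mathcal S_{\varphi_q}\mbox{ \ where \ }\varphi_q(s)=\frac1{e^{s/q}-1}.
$$
Summing geometric series along rays shows that $\mathcal G_1=\mathcal G$. These valuations interpolate the sums over $P\cap\frac1q\Z^n$, in the manner of the weighted Ehrhart polynomials of Chapoton \cite{Cha16}.

\begin{prop}
\label{Gq}
$\mathcal G_q$ is monotone for every real $q\geq n$. For any admissible $\varphi$, there are linear combinations $Z_j$ of $\mathcal E_+$ and these $\mathcal G_q$ such that $Z_j(P)\to\mathcal S_\varphi(P)$ almost everywhere for all $P$.
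\end{prop}
\proof If $P\subset Q$, then a placing triangulation partitions $Q\backslash P$ into relatively open lattice simplices. So, as in \cite{JoS18}, it suffices to show that $\mathcal G_q$ is non-negative on the relative interior $\Delta$ of any lattice simplex $[v_0,\ldots,v_k]$.

Fix a generic $\xi$, and put $y_i=e^{\langle\xi,v_i\rangle}$ and $F(q)=\mathcal G_q(\one_\Delta)(q\xi)$. The functional of $\mathcal G_q$ at $q\xi$ is that of $\mathcal G$ at $\xi$. By \eqref{vertexsum}, $F$ is a linear combination of the functions $y_i^q$, and $F(q)=\sum_{w\in q\Delta\cap\Z^n}e^{\langle\xi,w\rangle}$ for positive integers $q$. Let $\Pi$ be the set of lattice points $(w,j)=\sum_i\lambda_i(v_i,1)$ with $0<\lambda_i\leq1$, so that $j\leq k+1$. Tiling the open cone over $\Delta\times\{1\}$ by translates of this parallelepiped, we obtain for large integers $q$ that
$$
F(q)=\sum_{(w,j)\in\Pi}e^{\langle\xi,w\rangle}h_{q-j}
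\mbox{ \ where \ }h_r=\sum_{i=0}^k\frac{y_i^{r+k}}{\prod_{l\neq i}(y_i-y_l)},
$$
since $h_r$ is the complete symmetric polynomial of degree $r$ for integers $r\geq0$. Both sides are linear combinations of the $y_i^q$, so they agree for all $q>0$. As a divided difference of $t^{r+k}$, the number $h_r$ equals $\binom{r+k}{k}t^r$ for some $t>0$, which is non-negative for $r\geq-1$. Thus $F(q)\geq0$ for $q\geq n$.

Next, the $\varphi_q$ with $q\geq n$ span a dense subspace of $L^1(s^{n-1}ds)$. Indeed, let a bounded $f$ annihilate them, and put $\hat f(t)=\int f(s)e^{-ts}s^{n-1}ds=O(t^{-n})$. Then $\sum_{j\geq1}\hat f(jt)$ vanishes for $0<t\leq1/n$, and by analyticity for all $t>0$. M\"obius inversion yields $\hat f=0$, and hence $f=0$.

Approximating truncations of $\varphi$, we find linear combinations $\psi_j$ of these $\varphi_q$ with $\int\min\{|\varphi-\psi_j|,1\}s^{n-1}ds<2^{-j}$. Then $\sum_j|\varphi-\psi_j|$ is finite almost everywhere and admissible, so $\mathcal S_{\psi_j}(P)\to\mathcal S_\varphi(P)$ by Lemma~\ref{convergence}.
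\endproof

\section{Equivariant measures are Lebesgue measure off the $\Lambda$-points}
\label{secMeasures}

An {\it equivariant measure} is a Borel family of non-negative Radon measures $M_\Lambda$ on $\R^m$, $\Lambda\in\Omega_X$, such that $M_{g\Lambda}=g_*M_\Lambda$ for all $g\in H$.

\begin{prop}
\label{rigidity}
For any equivariant measure, there is a constant $c_0\geq0$ such that for almost all $\Lambda$, the restriction of $M_\Lambda$ to the complement of the $\Lambda$-points is $c_0$ times the Lebesgue measure.
\end{prop}

Ratner's theorem has been applied to affine invariant point processes before, see for example Marklof, Str\"ombergsson \cite{MaS14}. The difficulty here is that $\int M_\Lambda(B)\,d\Lambda$ may be infinite, while Ratner's theorem requires a finite measure. Lemma~\ref{finite} deals with this point.

We first recall the Palm measure. For $R>0$, let $U_R=\{\Lambda\in\Omega_X:M_\Lambda(2B)\leq R\}$, and let $M^R_\Lambda$ be the restriction of $M_\Lambda$ to $\{p:\theta_p\Lambda\in U_R\}$. A unit ball containing such a point $p$ lies in $p+2B$, and hence
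\begin{equation}
\label{unitball}
M^R_\Lambda(q+B)\leq R\mbox{ \ for all $q\in\R^m$.}
\end{equation}
If $F$ is the indicator function of a Borel subset of $U_R$, then the left hand side of
\begin{equation}
\label{Palm}
\int_\Omega\int_DF(\theta_p\Lambda)\,dM_\Lambda(p)\,d\Lambda=|D|\int F\,d\nu
\end{equation}
is a locally finite translation invariant measure in $D$. Thus \eqref{Palm} defines a $\sigma$-finite measure $\nu$ on $\Omega_X$ with $\nu(U_R)<\infty$, the {\it Palm measure}, and it holds for all Borel $F\geq0$. Since $\theta_{gp}\,g=g\,\theta_p$ for $g\in H_0$, the measure $\nu$ is $H_0$ invariant.

\begin{lemma}
\label{finite}
If $\nu\neq0$, then some $H_0$ invariant probability measure is absolutely continuous with respect to $\nu$.
\end{lemma}
\proof If $f\in L^2(\nu)$ is an invariant unit vector, then $|f|^2\nu$ will do. Suppose that there is none. By the Howe--Moore theorem,
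\begin{equation}
\label{decay}
\nu(U_r\cap g^{-1}U_R)\to0\mbox{ \ as $g\to\infty$ in $H_0$, for all $r,R$.}
\end{equation}
Fix $R$ with $\nu(U_R)>0$, and for $g\in H_0$ put
$$
Y_g(\Lambda)=\int_B\one_{U_R}(g\theta_p\Lambda)\,dM_\Lambda(p)=M^R_{g\Lambda}(gB).
$$
We claim that the norms $\|Y_{g_j}\|$ in $L^2(\Omega)$ are bounded along some sequence $g_j\to\infty$. As $gB\subset p+2gB$ for $p\in gB$, \eqref{Palm} gives
\begin{equation}
\label{second}
\|Y_g\|^2=\int_\Omega M^R_\Lambda(gB)^2\,d\Lambda\leq|B|\int_{U_R}M^R_\Lambda(2gB)\,d\nu(\Lambda).
\end{equation}
We average over rotations of a long ellipsoid, as in Veech \cite{Vee98}. Let $d_j={\rm diag}(j,1/j,1,\ldots,1)\in H_0$, and let $\kappa(q)$ be the probability that $q\in2kd_jB$ for a random $k\in{\rm SO}(m)$. The sets $\{\kappa>t\}$, $0<t<1$, are balls, and $\int\kappa(q)\,dq=2^m|B|$. By \eqref{unitball}, any ball $D$ satisfies $M_\Lambda^R(D)\leq\gamma R(1+|D|)$, where $\gamma$ depends only on $m$. Integrating over $t$ gives
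$$
\int_{{\rm SO}(m)}M^R_\Lambda(2kd_jB)\,dk=\int\kappa\,dM^R_\Lambda\leq\gamma R(1+2^m|B|).
$$
Together with \eqref{second}, this proves the claim with $g_j=k_jd_j$ for suitable rotations $k_j$.

Let $\varepsilon_r$ be the measure of $\{\Lambda:M_\Lambda(3B)>r\}$, which tends to zero as $r\to\infty$. Outside this set, $\theta_p\Lambda\in U_r$ for all $p\in B$. Hence \eqref{Palm} and the Cauchy--Schwarz inequality yield
$$
|B|\,\nu(U_R)=\int_\Omega Y_{g_j}\,d\Lambda\leq|B|\,\nu(U_r\cap g_j^{-1}U_R)+\sqrt{\varepsilon_r}\,\|Y_{g_j}\|.
$$
Letting first $j\to\infty$ and then $r\to\infty$, we deduce from \eqref{decay} that $\nu(U_R)=0$, a contradiction.
\endproof

\begin{lemma}
\label{Haar}
Let $\lambda$ be an $H_0$ invariant probability measure concentrated on the lattices $\Lambda$ with $\Lambda\cap e_n^\perp=\Lambda\cap\R e_n=\{o\}$. Then $\lambda$ is the measure $d\Lambda$.
\end{lemma}
\proof By ergodic decomposition and Ratner's theorem, we may assume that $\lambda$ is the invariant measure on a closed orbit $S\Lambda$, where $\Lambda$ is as in the statement. Suppose that $S\neq\SL(n,\R)$.

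First we show that $S$ preserves $e_n^\perp$ or $\R e_n$. Let $E_{ij}$ be the matrix units, let $\mathfrak u$ be the span of $E_{1n},\ldots,E_{mn}$, and let $J={\rm diag}(1,\ldots,1,-m)$. The three summands of
$$
\mathfrak{sl}_n=\mathfrak{sl}_m\oplus\R J\oplus(\mathfrak u\oplus\mathfrak u^T)
$$
have no irreducible $H_0$ submodule in common up to isomorphism. So the Lie algebra $\mathfrak s$ of $S$ is the sum of its intersections with them. Let $\mathfrak w$ be the third intersection. It is not $\mathfrak u\oplus\mathfrak u^T$, which generates $\mathfrak{sl}_n$. If $\mathfrak w$ lies in $\mathfrak u$ or in $\mathfrak u^T$, then $S$ preserves $e_n^\perp$ or $\R e_n$, respectively. Otherwise $\mathfrak w$ is the graph of an isomorphism between the standard representation and its dual. Then $m=2$, and $\mathfrak w$ is spanned by $E_{13}+tE_{32}$ and $E_{23}-tE_{31}$ for some $t\neq0$. Their bracket $-tJ$ does not normalize $\mathfrak w$, so this case is impossible.

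Let $\Gamma$ be the stabilizer of $\Lambda$ in $S$, and let $\mathcal R$ be its real linear span in the space of matrices. We use Furstenberg's argument for the Borel density theorem. The continuous map $s\Gamma\mapsto s\mathcal R$ sends $\lambda$ to an $S$ invariant probability measure on a Grassmannian, whose support contains $\mathcal R$. On a Grassmannian, every forward orbit of a unipotent map converges to a fixed point. By Poincar\'e recurrence, every unipotent element of $S$ fixes the support pointwise, and so it lies in $\mathcal R$. Hence $E_{ij}\in\mathcal R$ for distinct $i,j\leq m$, and $E_{ii}-E_{jj}$ lies in the span of the commutators $\gamma\delta-\delta\gamma$ with $\gamma,\delta\in\Gamma$.

These commutators map $\Lambda$ into $\Lambda$. If $S$ preserves $e_n^\perp$, then they map $\Lambda$ into $\Lambda\cap e_n^\perp=\{o\}$, which is absurd. If $S$ preserves $\R e_n$, then their common kernel is exactly $\R e_n$. This kernel is spanned by vectors of $\Lambda$, again a contradiction.
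\endproof

\proof[Proof of Proposition~\ref{rigidity}.]
Let $\varrho(\Lambda)=\limsup_{j\to\infty}M_\Lambda(B/j)/|B/j|$. By the differentiation theorem, $p\mapsto\varrho(\theta_p\Lambda)$ is a density of the absolutely continuous part of $M_\Lambda$, and it is infinite almost everywhere with respect to the singular part. Both parts are equivariant. By Fubini's theorem, $\varrho$ is finite almost everywhere on $\Omega$, and $\varrho(g\Lambda)=\varrho(\Lambda)$ almost everywhere for each $g\in H_0$. By Moore's theorem, $\varrho$ equals a constant $c_0$ almost everywhere.

Let $N=\{\Lambda\in\Omega_X:\varrho(\Lambda)=\infty,\ \Lambda\cap\R e_n=\{o\}\}$. The restriction of $M_\Lambda$ to $\{p:\theta_p\Lambda\in N\}$ is the singular part with the $\Lambda$-points removed. It is an equivariant measure whose Palm measure is concentrated on $N$. If this Palm measure were non-zero, then $N$ would have full measure in $\Omega$ by Lemmas~\ref{finite} and \ref{Haar}. As $N$ is a null set, the restriction vanishes for almost all $\Lambda$.
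\endproof

\section{Characterization of the values on cones, and the proof of Theorem~\ref{main}}
\label{secMain}

Let $Z$ be an asymptotically monotone exponential valuation. We may assume that \eqref{mono} holds for all $x\in X$. For $\Lambda=g\Z^n\in\Omega_X$ and a $\Lambda$-polytope $K$, put
$$
\mu_\Lambda(K)=\sigma_{x_g}\big(g^{-1}\pos(K\times\{1\})\big).
$$
By \eqref{conecov}, this does not depend on the choice of $g$. Thus $\mu_\Lambda$ is a non-negative monotone valuation on $\Lambda$-polytopes, and $\mu_{h\Lambda}(hK)=\mu_\Lambda(K)$ for $h\in H$. For an arbitrary non-empty polytope $K\subset\R^m$, let
$$
\bar\mu_\Lambda(K)=\inf\{\mu_\Lambda(K'):K'\mbox{ is a $\Lambda$-polytope with }K\subset\intr K'\}.
$$
This is Borel in $\Lambda$, monotone in $K$, and $H$ equivariant, and $\mu_\Lambda\leq\bar\mu_\Lambda$ on $\Lambda$-polytopes. If polytopes $K_j\supset K$ tend to $K$ in the Hausdorff metric, then monotonicity gives $\bar\mu_\Lambda(K_j)\to\bar\mu_\Lambda(K)$. If the $K_j$ are $\Lambda$-polytopes with $K\subset\intr K_j$, then also $\mu_\Lambda(K_j)\to\bar\mu_\Lambda(K)$.

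\begin{lemma}
\label{outer}
After shrinking $X$, there exist $a\geq0$ and an equivariant measure $M$ such that $\bar\mu_\Lambda(K)=a+M_\Lambda(K)$ for all $\Lambda\in\Omega_X$ and all non-empty polytopes $K$.
\end{lemma}
\proof Let a hyperplane $A$, bounding the closed halfspaces $A^\pm$, meet $K$. We claim that
\begin{equation}
\label{cut}
\bar\mu_\Lambda(K)+\bar\mu_\Lambda(K\cap A)=\bar\mu_\Lambda(K\cap A^+)+\bar\mu_\Lambda(K\cap A^-).
\end{equation}
Choose $\Lambda$-polytopes $K_j\to K$ with $K\subset\intr K_j$. Choose halfspaces $A_j^\pm\to A^\pm$ bounded by $\Lambda$-hyperplanes, such that $K_j\cap A^\pm\subset\intr A_j^\pm$. The union of the two polytopes $K_j\cap A_j^\pm$ is $K_j$. These two polytopes and their intersection tend to $K\cap A^\pm$ and $K\cap A$, and contain their limits in their interiors. So \eqref{cut} follows from the valuation property of $\mu_\Lambda$.

Fix a polytope $F$ with $\dim F<m$. As $m\geq2$, it is fixed by a one-parameter group of shears in $H$. By Moore's theorem, $\bar\mu_\Lambda(F)$ is almost everywhere equal to a constant $a_F\geq0$, and $a_{hF}=a_F$ for $h\in H$. There exist $h_j\in H$ such that $o\in h_jF$ and $h_jF\to\{o\}$. Therefore $a_F=a_{\{o\}}$, and we call this number $a$.

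It follows that almost all $\Lambda$ satisfy $\bar\mu_\Lambda(F)=a$ for all $F$ with $\dim F<m$ and vertices in $\Q^m$. Fix such a $\Lambda$, and put $\beta(K)=\bar\mu_\Lambda(K)-a$ and $\beta(\emptyset)=0$. Then $\beta\geq0$, because every non-empty open set meets $\Q^m$. Moreover, $\beta$ vanishes on polytopes lying in a hyperplane $\{p_i=r\}$ with $r\in\Q$. Repeated use of \eqref{cut} gives
$$
\beta(K)=\sum_{W\in\mathcal W_j}\beta(K\cap W),
$$
where $\mathcal W_j$ is the family of closed dyadic cubes of side $2^{-j}$. Let $M_j$ be the measure with mass $\beta(W)$ at the center of each $W\in\mathcal W_j$. These measures are locally uniformly bounded, so a subsequence converges vaguely to a Radon measure $M_\Lambda$.

Let $K'$ be a polytope with $K\subset\intr K'$, and let $O\supset K$ be an open set with closure in $\intr K'$. For large $j$, we have
$$
\beta(K)\leq\sum_{W\cap K\neq\emptyset}\beta(W)\leq M_j(K')
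\quad\mbox{and}\quad
M_j(O)\leq\sum_{W\subset K'}\beta(W)\leq\beta(K').
$$
Hence $\beta(K)\leq M_\Lambda(K')$ and $M_\Lambda(K)\leq\beta(K')$. Letting $K'\to K$ yields $\beta(K)=M_\Lambda(K)$.

The set of $\Lambda$ admitting such a measure is $H$ invariant and has full measure, so we may assume that it is $\Omega_X$. A Radon measure is determined by its values on polytopes; hence $M$ is Borel and equivariant.
\endproof

It remains to prove that $\mu_\Lambda=\bar\mu_\Lambda$ on $\Lambda$-polytopes. This is not automatic, as $M_\Lambda$ may have atoms on their boundaries. We start with points.

\begin{lemma}
\label{points}
After shrinking $X$, there exists a Borel function $\varphi:(0,\infty)\to[0,\infty)$ such that for all $\Lambda\in\Omega_X$ and all $\Lambda$-points $p$,
$$
\mu_\Lambda(\{p\})-a=M_\Lambda(\{p\})=\varphi(\hgt_\Lambda(p)).
$$
\end{lemma}
\proof For $x=(x',-s)\in X$ with $s>0$ and a cone $D\subset\R^m$, let
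$$
\tau_x(D)=\inf_C\sigma_x\big(C\cap(D\times\R)\big),
$$
where $C$ runs over the $x$-negative cones with $e_n\in\intr C$. This family is closed under intersection, so the infimum is a limit along a directed set. Thus $\tau_x$ is non-negative and monotone, and it respects all linear relations between the functions $\one_D$. Applying \eqref{conecov} to the stabilizer of $e_n$ gives
$$
\tau_{(x',-s)}(\Psi D)=\tau_{(\Psi^Tx'+sw,\,-s)}(D)\mbox{ \ for $\Psi\in\SL(m,\Z)$ and $w\in\Z^m$.}
$$
Fix $s$ such that $(x',-s)\in X$ for almost all $x'$. Then $\tau_x(D)$ is a function on the torus $\R^m/s\Z^m$, on which $\SL(m,\Z)$ acts ergodically. Hence $\tau_x(\{o\})$ and $\tau_x(\R^m)$ are almost everywhere constant on the torus, and all $\tau_x(D)$ are essentially bounded. Their averages $\tau(D)$ define a monotone $\SL(m,\Z)$ invariant valuation on cones.

Let $t_k$ be the common value of $\tau$ on the cones generated by $k$ vectors of a basis of $\Z^m$. For $k\geq2$, cutting $\pos\{e_1,\ldots,e_k\}$ by $\{y_1=y_2\}$ gives $t_k=2t_k-t_{k-1}$. So $t_1=\ldots=t_m$. The line $\R e_1$ has value $2t_1-t_0$, and the halfplane $\pos\{\pm e_1,e_2\}$ containing it has value $2t_2-t_1=t_1$. By monotonicity, $t_1\leq t_0\leq t_1$. Subdividing $\R^m$ into orthants now gives $\tau(\R^m)=t_0=\tau(\{o\})$.

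Therefore $\tau_x(\{o\})=\tau_x(\R^m)=\psi(s)$ for a Borel function $\psi$ and almost all $x=(x',-s)$. Shrinking $X$, we may assume this for all such $x\in X$. Given a $\Lambda$-point $p$ of height $s$, choose $g$ with $g\Z^n=\Lambda$ and $ge_n=s\cdot(p,1)$. Then $x=x_g$ has last coordinate $-s$, and $\tau_x(\{o\})=\mu_\Lambda(\{p\})$ and $\tau_x(\R^m)=\bar\mu_\Lambda(\{p\})$. By Lemma~\ref{outer}, $\varphi=\max\{\psi-a,0\}$ works.
\endproof

\begin{lemma}
\label{inner}
For almost all $\Lambda$, we have $\mu_\Lambda(K)=a+M_\Lambda(K)$ for every $\Lambda$-polytope $K$.
\end{lemma}
\proof Fix $\Lambda$ as in Proposition~\ref{rigidity}, and write $\eta=\mu_\Lambda-a$ and $M=M_\Lambda$. Lemma~\ref{outer}, applied to $K$ and to the polytopes in $\intr K$, gives
\begin{equation}
\label{sandwich}
\eta(K)\leq M(K),\quad\mbox{and}\quad\eta(K)\geq M(\intr K)\mbox{ if $\intr K\neq\emptyset$.}
\end{equation}
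We claim that disjoint $\Lambda$-polytopes $K_1,K_2$, with $K_0=[K_1\cup K_2]$, satisfy
\begin{equation}
\label{super}
\eta(K_0)\geq\eta(K_1)+\eta(K_2).
\end{equation}
Uncountably many parallel hyperplanes strictly separate $K_1$ and $K_2$, so one of them, say $A$, has $M(K_0\cap A)=0$. Cutting $K_0$ by $\Lambda$-hyperplanes $A_j\to A$ gives $\eta(K_0)\geq\eta(K_1)+\eta(K_2)-M(K_0\cap A_j)$ for large $j$. The last term tends to zero, proving \eqref{super}.

Let $\ell$ be a linear function on $\R^m$ that is injective on the $\Lambda$-points, and let $p_1,\ldots,p_r$, $r\geq1$, be distinct $\Lambda$-points of $K\backslash\intr K$. The hyperplanes $\{\ell=\ell(p_i)\}$ meet $\intr K$ in a set of $M$ measure zero by Proposition~\ref{rigidity}. They cut $\intr K$, if it is non-empty, into open convex sets $O_j$. Choose $m$-dimensional $\Lambda$-polytopes $K_j\subset O_j$ with $M(\intr K_j)$ arbitrarily close to $M(O_j)$. The sets $\{p_i\}$ and $K_j$ have disjoint images under $\ell$. Adding them one by one in increasing order of $\ell$, and using \eqref{super}, \eqref{sandwich} and Lemma~\ref{points}, we obtain
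$$
\eta(K)\geq M(\intr K)+\sum_{i=1}^rM(\{p_i\}).
$$
On $K\backslash\intr K$, the measure $M$ is concentrated on the $\Lambda$-points. Thus $\eta(K)\geq M(K)$.
\endproof

\proof[Proof of Theorem~\ref{main}.]
Sufficiency was shown in Section~\ref{secExamples}. If $Z$ is asymptotically monotone, then Proposition~\ref{rigidity} and Lemmas~\ref{points} and \ref{inner} give
$$
\mu_\Lambda(K)=a+c_0|K|+\sum_{\Lambda\mbox{\scriptsize-points }p\in K}\varphi(\hgt_\Lambda(p))
$$
for almost all $\Lambda$. Via \eqref{dictionary}, this is the second line of \eqref{coneformula} with $c=c_0/m!$. The sums are finite, so $\varphi$ is admissible by Lemma~\ref{convergence}. The invariant function $\sigma_x(\{o\})=Z(\{o\})(x)$ is constant by Moore's theorem. By \eqref{mono}, this constant is at most $\bar\mu_\Lambda(\{o\})=a$ for almost all $\Lambda$, so it equals $a-b$ with $b\geq0$. This proves \eqref{formula}.

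For uniqueness, \eqref{coneformula}, \eqref{vertexsum} and $\sigma_x(\R e_1)=0$ yield $Z(\{o\})=a-b$ and
\begin{equation}
\label{segment}
Z([o,e_1])(x)=(a-b)e^{-s}+(a+\varphi(s))(1-e^{-s})\mbox{ \ for $x_1=-s<0$.}
\end{equation}
An admissible function has essential infimum zero. Therefore $Z(\{o\})$ and $Z([o,e_1])$ determine $a$, $b$ and $\varphi$, and then $Z(T)$ determines $c$.
\endproof

\proof[Proof of Corollary~\ref{characterizations}.]
The last paragraph proves (i), and also (ii) because $\mathcal G=\mathcal E_++\mathcal S_{\varphi_1}$. The identity in (iii) holds for $\mathcal L$. If it holds for $Z$, then $\sigma_x=2^n\sigma_{2x}$ by \eqref{limit}. Evaluating at $\{o\}$ and at a ray gives $a=b$ and $a+\varphi(s)=2^n(a+\varphi(2s))$. Iteration shows that $a=0$. Then
$$
\int_{2^j}^{2^{j+1}}\min\{\varphi(s),1\}\,s^{n-1}ds=\int_1^2\min\{\varphi(s),2^{nj}\}\,s^{n-1}ds
$$
is non-decreasing in $j\in\Z$, so admissibility forces $\varphi=0$.
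\endproof

\section{The proof of Theorem~\ref{simple}}
\label{secSimple}

\noindent{\bf Case 1} $n\geq3$\\
Let $Z$ be simple and exponential with $Z(T)\geq0$. Then $Z$ is non-negative on all unimodular $n$-simplices. It is also non-negative on their integer dilates, as these have unimodular triangulations. By \eqref{limit}, for almost all $x$, the functional $\sigma_x$ vanishes on lower dimensional $x$-negative cones and is non-negative on unimodular ones. Every cone has a subdivision into unimodular cones (see Fulton \cite[Section~2.6]{Ful93}), so $\sigma_x\geq0$ on all $x$-negative cones. If $C\subset D$ are $n$-dimensional, then the facet hyperplanes of $C$ cut $D$ into cones, one of which is $C$. Hence \eqref{mono} holds, and $Z$ has the form \eqref{formula} by Theorem~\ref{main}. Since $Z$ vanishes on $\{o\}$ and $[o,e_1]$, \eqref{segment} gives $a=b=0$ and $\varphi=0$. Thus $Z=c\mathcal L$, and the converse is clear.\\

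\noindent{\bf Case 2} $n=2$\\
We use Lemmas~13 and 21 and Propositions~14 and 22 of \cite{BDFHHL}. They show that restricting $Z(T)$ to $\{0<x_1<x_2\}$ gives a bijection from simple ${\rm GL}(2,\Z)$ covariant exponential valuations to the measurable functions $f$ on this sector satisfying
\begin{equation}
\label{planar}
W(s,s+t)=f(s,s+t)+e^sf(t,s+t)\mbox{ \ for $s,t>0$,}
\end{equation}
where $W(s,t)=f(s,s+t)+f(t,s+t)$. Here $W=Z([0,1]^2)$, and $f(s,s+t)=Z([o,e_1,e_1+e_2])(s,t)$. The six symmetries of $T$ recover $Z(T)$ from $f$ using only positive factors, so $Z(T)\geq0$ if and only if $f\geq0$.

For irrational $s/t$, run the subtractive Euclidean algorithm: $\{s_0,t_0\}=\{s,t\}$ and $\{s_{j+1},t_{j+1}\}=\{s_j,t_j-s_j\}$, where always $s_j<t_j$. Then $\sum_js_j\leq s+t$. If $f\geq0$, then \eqref{planar} gives $W(s,t)\leq W(s,s+t)\leq e^sW(s,t)$. As $W$ is symmetric, $W(s_j,t_j)$ decreases to a limit $c$ with $c\leq W(s,t)\leq e^{s+t}c$. This limit is invariant under the algorithm, which is ergodic with respect to Lebesgue measure (see Miernowski, Nogueira \cite{MiN13}). So $c$ is constant almost everywhere, and $c>0$ unless $Z=0$.

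If $c>0$, then $\omega(s,t)=f(s,s+t)/W(s,t)$ has the stated properties, and \eqref{planar} yields
\begin{equation}
\label{product}
W(s,t)=c\prod_{j\geq0}\Big(\omega(s_j,t_j-s_j)+e^{s_j}\omega(t_j-s_j,s_j)\Big).
\end{equation}
Thus $c$ and $\omega$ determine $Z$. Conversely, take any $c>0$ and any $\omega$ as in the theorem. The $j$th factor in \eqref{product} lies in $[1,e^{s_j}]$, so the product defines a positive symmetric measurable function $W$. Then $f(s,s+t)=\omega(s,t)W(s,t)$ is a non-negative solution of \eqref{planar}, and it gives back $\omega$. \qed

\end{document}
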